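# The worst-case false discovery rate of the Benjamini–Hochberg procedure under Gaussian dependence has order $q\log(1/q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Benjamini–Hochberg procedure at level $q$ for one- or two-sided tests of Gaussian means. Its worst-case false discovery rate over all dimensions, means and correlation matrices was known to lie between the orders $q\sqrt{\log(1/q)}$ and $q\log(1/q)$. Lei conjectured that the smaller order is correct. We prove that the larger one is. Thus, up to a constant factor, jointly Gaussian signals can be as harmful as signals chosen by an adversary who has seen the null statistics.

## 1. Introduction

Let $T\sim N(\mu,\Sigma)$, where $\Sigma$ is an $m\times m$ correlation matrix, and write $\bar\Phi=1-\Phi$. We consider two testing problems:

- One-sided tests ($\kappa=1$) of $\mu_i\le0$, with $P_i=\bar\Phi(T_i)$.
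- Two-sided tests ($\kappa=2$) of $\mu_i=0$, with $P_i=2\bar\Phi(|T_i|)$.

The Benjamini–Hochberg (BH) procedure at level $q$ rejects the $R$ smallest $p$-values, where $R=\max\{k:P_{(k)}\le qk/m\}$, and $R=0$ if there is no such $k$. If $V$ true nulls are rejected, then $\mathrm{FDP}=V/\max(R,1)$ and $\mathrm{FDR}=\mathbb E\,\mathrm{FDP}$. With $m_0$ the number of true nulls, define

$$\Gamma_\kappa(q,\pi)=\sup\{\mathrm{FDR}:\ m,\mu,\Sigma\text{ arbitrary},\ m_0/m\le\pi\},\qquad \Gamma_\kappa(q)=\Gamma_\kappa(q,1).$$

### Previous results

Under independence, $\mathrm{FDR}=qm_0/m$. For one-sided tests with nonnegative correlations this value is still an upper bound. Under arbitrary dependence one loses at most a factor of order $\log m$ [3, 4].

Su [8] proved a bound of order $q\log(1/q)$ when the null $p$-values are positively regression dependent and the other $p$-values are arbitrary. The examples attaining this order choose the non-null $p$-values after seeing the null ones, and they are not jointly Gaussian.

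For Gaussian tests, Dobriban [5] showed that the two-sided FDR can exceed $q$. Shang and Guo [7] obtained dimension-free bounds when the correlations decay slightly faster than an inverse logarithm. The best general bounds are the following.

**Lower bound** (Lei [6]). As $q\downarrow0$,

$$\Gamma_\kappa(q)\ge(c_\kappa+o(1))\,q\sqrt{\log(1/q)},$$

with explicit constants $c_1=0.564\ldots$ and $c_2=c_1/2$.

**Upper bound** (Wei [9, Theorem 3.1]). Suppose the true-null statistics are jointly Gaussian as above, and the other $p$-values are arbitrary. If $\alpha=2eq\,m_0/m\in(0,1)$, then

$$\mathrm{FDR}\le\alpha\,(1+\log(1/\alpha)).\tag{1}$$

Lei proved that his lower bound is asymptotically sharp for one-factor models. Wei [9, Theorem 4.1] extended this to any fixed number of factors. Lei [6, Conjecture 1] conjectured that it is sharp for all correlation matrices, and the gap between the two orders is left open in [9, Section 5].

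### The result

**Theorem 1.** *There is an absolute constant $c>0$ such that, for $\kappa\in\{1,2\}$, $q\in(0,1/2]$ and $\pi\in(0,1]$,*

$$c\,\pi q\log\frac1{\pi q}\ \le\ \Gamma_\kappa(q,\pi)\ \le\ 2e\,\pi q\log\frac1{\pi q}.$$

*In particular, $\Gamma_\kappa(q)\asymp q\log(1/q)$. For every $\delta>0$, the lower bound holds within the models satisfying*

> $(\ast)$ *$\Sigma$ is positive definite, all $\mu_i\ge0$, and all $\Sigma_{ij}\ge-\delta$. Each true null has correlation at most $\delta$ with every other statistic. The true nulls are nonnegatively correlated with each other.*

The upper bound follows from (1) and $\mathrm{FDR}\le1$. The lower bound is new, and it has three consequences.

1. Lei's conjecture is false for both one- and two-sided tests, by an unbounded factor. Wei's bound is sharp up to a constant, jointly in the level and the null proportion.
2. The largest nominal level at which BH has $\mathrm{FDR}\le\alpha$ in every Gaussian model has exact order $\alpha/\log(1/\alpha)$ as $\alpha\downarrow0$.
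3. For one-sided tests, relaxing $\Sigma_{ij}\ge0$ to $\Sigma_{ij}\ge-\delta$ already permits the worst possible order. Su's bound is also sharp in order within Gaussian models.

### Outline of the proof

The true nulls load weakly on a Gaussian vector $Z$. As in [6], the FDP at a suitably scaled cutoff $s$ is then about $\pi qM_s(Z)$, where $M_s$ is a likelihood ratio. There are two further ingredients.

First, we build Gaussian non-null statistics that make BH stop near the best of $K$ cutoffs $s_1,\dots,s_K$, although the best cutoff is a complicated function of $Z$ (Sections 3–5). This works as long as $e^K$, the dimension of $Z$ and the size of $M_s$ are at most small powers of $1/(\pi q)$.

Second, we find null loadings that obey these restrictions and satisfy $\mathbb E\max_kM_{s_k}(Z)\ge K/2$ (Section 6). They come from the spiked Wigner model near its critical point. Taking $K\asymp\log(1/(\pi q))$ proves the theorem.

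## 2. The BH cutoff

Throughout, $q\le1/2$ and $p(y)=\kappa\bar\Phi(y)$. For $y\ge0$, say that $T_i$ *exceeds* $y$ if $T_i\ge y$ when $\kappa=1$, or if $|T_i|\ge y$ when $\kappa=2$. Put

$$\rho(y)=\frac{q}{p(y)}\cdot\frac{\#\{i:T_i\text{ exceeds }y\}}m .$$

Define $\rho_0(y)$ by the same formula, counting only true nulls in the numerator.

**Lemma 2.** *If $\rho(y)\ge1$ for some $y\ge0$, then there is $y^*\in[0,y]$ with $\rho(y^*)=1$ and $\mathrm{FDP}=\rho_0(y^*)$.*

*Proof.* If exactly $k$ statistics exceed $y$, then $k\ge1$ and $P_{(k)}\le p(y)\le qk/m$. Hence $R\ge k$. Define $y^*$ by $p(y^*)=qR/m$, so that $0\le y^*\le y$. The statistics exceeding $y^*$ are exactly the $R$ rejected ones. ∎

## 3. A switch made from a Poisson process

We first work in an idealized model for the extremes of a large Gaussian sample. Let $\Pi$ be a Poisson process on $\mathbb R$ with intensity $e^{-t}dt$. Give its points independent uniform labels in $[B]=\{1,\dots,B\}$, and let $\Pi_\beta$ consist of the points with label $\beta$.

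A *stage* is a finite list of triples $(w,\beta,b)$, where $w>0$, $\beta\in[B]$, and $b:\mathbb R^d\to\mathbb R$ is affine. At an input $v\in\mathbb R^d$, such a triple places an atom of weight $w$ at $\xi+b(v)$ for every $\xi\in\Pi_\beta$. The *profile* of the stage is

$$f(t,v)=e^t\sum_{(w,\beta,b)}w\,\Pi_\beta[t-b(v),\infty).$$

It is the analogue of $\rho$. A *switch* is a choice of $B$ together with finitely many stages, all using the same labelled process. Its *height* is

$$H(v)=\max_{\text{stages}}\ \sup_{t\in\mathbb R}f(t,v).$$

Distances in $\mathbb R^d$ are taken in the supremum norm, and $|\cdot|$ denotes the Euclidean norm.

**Lemma 3.** *Let $x\ge10$, $n\ge1$ and $1\le d\le n^2$ be integers, and put $r=1/(4n^2)$. There is a number*

$$u=u(x,n)\ge10^{-9}e^{-101x}n^{-10}$$

*with the following property. For every $A\subset[-n,n]^d$ there is a switch such that, with probability at least $1-34/x$, for all $v\in[-n,n]^d$,*

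$$H(v)\ge1+2u\ \text{ if }v\in A,\qquad H(v)\le1-2u\ \text{ if }\operatorname{dist}(v,A)\ge r.$$

Here is the idea. Each Poisson point carries a cluster of atoms. The cluster is tight when $v$ is near a chosen centre, and slightly spread out otherwise. Shift a limited number of clusters to the right by $\varepsilon$. If they are tight and well chosen, they all cross a given threshold. If they are spread out, only a small part of each can cross, however they are chosen.

We use one stage for every choice of centre and clusters. The stages share their randomness, so their failure probabilities do not add up. A "staircase" of further atoms lifts each profile to just below $1$ and then falls away.

*Proof.* If $A$ is empty, use no stages and set $H=0$. Otherwise put

$$J=\lceil5e^{50x}\rceil,\qquad \varepsilon=(160Jn^5)^{-2},\qquad \eta=\frac1{10x},\qquad u=\frac{\eta\varepsilon}{30},$$

$$L=\lceil x/u\rceil,\qquad w_0=\frac{1-\eta-5u}{L}.$$

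Then $u$ obeys the stated bound, $\varepsilon<10^{-6}$, $L\ge50x$, and $0.9u\le w_0x\le u$.

**Step 1: a good event.** Let $\Lambda(t)=e^t\Pi[t,\infty)$ and $\Lambda_\beta(t)=e^t\Pi_\beta[t,\infty)$. These are martingales in $t$, because the points above $t$ have independent standard exponential overshoots. Their means are $1$ and $1/B$, and their variances are $e^t$ and $e^t/B$. Doob's inequality gives

$$\mathbb E\sup_{t\le t_0}(\Lambda(t)-1)^2\le4e^{t_0},\qquad \sum_{\beta}\mathbb E\sup_{t\le t_0}\Lambda_\beta(t)^2\le\frac4B+4e^{t_0}.\tag{2}$$

Define

$$Y_-=\sum_{j\le0}\ \sup_{j-1<t\le j}|\Lambda(t)-1|,\qquad Y_+=\sum_{j\ge1}\ \sup_{j-1<t\le j}\Lambda(t).$$

By (2), $\mathbb EY_-\le\sum_{j\le0}2e^{j/2}\le6$. Hence $\mathbb P(Y_->x/2)\le12/x$. Also

$$Y_+\le\sum_{j\ge1}e^j\,\Pi(j-1,\infty)\le5\sum_{\xi\in\Pi,\ \xi>0}e^\xi .$$

The number $N_+$ of positive points is Poisson with mean $1$. Given $N_+$, each term $e^\xi$ exceeds a level $y$ with probability at most $1/y$. If $Y_+>x/2$, some term exceeds $x/(10N_+)$. Hence $\mathbb P(Y_+>x/2)\le10\,\mathbb EN_+^2/x=20/x$. So, with probability at least $1-32/x$,

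$$Y_-+Y_+\le x.\tag{G1}$$

Next, using (2), choose $\Delta$ large so that $k_*=\varepsilon e^\Delta/3$ is a positive integer and, with probability at least $1-1/x$,

$$|\Lambda(t)-1|\le\varepsilon/100\quad\text{for all }t\le L+1-\Delta.\tag{G2}$$

Finally we choose $B$. Put $t_1=-\frac13\log B$. The expected number of pairs of points in $[t_1,\infty)$ that share a label is $B^{-1/3}/2$. By this and (2), for $B$ large enough the following holds with probability at least $1-1/x$:

$$\text{the points in }[t_1,\infty)\text{ have distinct labels, and }\ \max_\beta\sup_{t\le t_1+2}\Lambda_\beta(t)\le u/k_*.\tag{G3}$$

From now on assume (G1)–(G3).

**Step 2: the stages.** Choose a finite set $\mathcal C\subset A$ such that every point of $A$ is within $r/(8Jd)$ of $\mathcal C$. Let $\mathcal G=\{-J,\dots,J\}^d$.

There is one stage for each pair $(c,I)$ with $c\in\mathcal C$, $I\subset[B]$ and $|I|\le k_*$. For $g\in\mathcal G$ write

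$$b_g=b_g(v)=\frac{2\varepsilon}r\langle g,v-c\rangle.$$

The stage has two parts.

- The *staircase* consists of the triples $(w_0e^{-i},\ \beta,\ i)$ for integers $0\le i<L$ and $\beta\in[B]$. The third entry is the constant function $i$.
- The *sensor* consists of the triples $\big(\eta e^{-\Delta}/|\mathcal G|,\ \beta,\ \Delta+b_g+\varepsilon\mathbf 1\{\beta\in I\}\big)$ for $g\in\mathcal G$ and $\beta\in[B]$.

Fix $v\in[-n,n]^d$, and let $\mathbb E_g$ and $\mathbb P_g$ refer to a uniform $g\in\mathcal G$. The profile is $f=F+S_I$, where

$$F(t)=w_0\sum_{i=0}^{L-1}\Lambda(t-i)$$

and $S_I$ is the profile of the sensor. We have $S_\emptyset\le S_I\le S_{[B]}$, with

$$S_\emptyset(t)=\eta\,\mathbb E_g\big[e^{b_g}\Lambda(t-\Delta-b_g)\big],\qquad S_{[B]}(t)=e^\varepsilon S_\emptyset(t-\varepsilon).$$

**Step 3: estimates for all inputs.** The numbers $t-i$ lie in different intervals $(j-1,j]$. Therefore (G1) gives

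$$F(t)\le w_0\big(x+\#\{0\le i<L:i\ge t\}\big),\qquad F(0)\ge w_0(L-x).\tag{3}$$

Next, $|b_g|\le16\varepsilon Jn^5=\sqrt\varepsilon/10$ and $\mathbb E_gb_g=0$. Hence $1\le\mathbb E_ge^{b_g}\le1+\varepsilon/100$. Since $\eta\varepsilon=30u$, (G2) gives

$$|S_\emptyset(t)-\eta|\le u,\qquad S_I(t)\le\eta+31u\qquad(t\le L).\tag{4}$$

By (G1), $\Lambda\le1+x$ everywhere. So for all $t$,

$$S_I(t)\le2\eta(1+x)\le1/4.\tag{5}$$

Finally, counting the atoms that the shift by $\varepsilon$ carries across $t$,

$$S_I(t)-S_\emptyset(t)=\frac{10u\,e^t}{k_*}\sum_{\beta\in I}\ \sum_{\xi\in\Pi_\beta}\mathbb P_g\big(t-\varepsilon\le\xi+\Delta+b_g<t\big).\tag{6}$$

Here we used $\eta e^{-\Delta}k_*=10u$.

**Step 4: inputs in $A$.** Let $v\in A$, and choose $c\in\mathcal C$ within $r/(8Jd)$ of $v$. Then $|b_g|\le\varepsilon/4$ for all $g$.

By (G2), the number of points of $\Pi$ in $[-\Delta-3\varepsilon/4,\ -\Delta-\varepsilon/4)$ is at least

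$$e^\Delta\Big\{e^{3\varepsilon/4}\Big(1-\frac\varepsilon{100}\Big)-e^{\varepsilon/4}\Big(1+\frac\varepsilon{100}\Big)\Big\}\ge\frac{\varepsilon e^\Delta}3=k_*.$$

Take $k_*$ of these points, and let $I$ be the set of their labels. For each of them, the probability in (6) at $t=0$ equals $1$. By (3), (4) and (6), the stage $(c,I)$ has

$$f(0,v)\ge(w_0L-u)+(\eta-u)+10u=1+3u.$$

**Step 5: inputs far from $A$.** Let $\operatorname{dist}(v,A)\ge r$, and consider any stage $(c,I)$. Some coordinate of $v-c$ has modulus at least $r$. Changing that coordinate of $g$ by one changes $b_g$ by at least $2\varepsilon$. So every probability in (6) is at most $1/(2J+1)\le e^{-50x}/10$.

We claim that $S_I(t)-S_\emptyset(t)\le u$ for $t\le50x$.

If $t-\Delta-1\ge t_1$, only points $\xi\ge t_1$ contribute to (6). By (G3), at most $k_*$ of them have a label in $I$, and the claim follows.

If $t-\Delta-1<t_1$, bound the difference by the whole contribution of the labels in $I$. By (G3), this is

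$$\eta\sum_{\beta\in I}\mathbb E_g\big[e^{b_g+\varepsilon}\Lambda_\beta(t-\Delta-b_g-\varepsilon)\big]\le2\eta u\le u,$$

which proves the claim.

Combining the claim with (3)–(5) gives

$$f(t,v)\le\begin{cases}(w_0L+u)+(\eta+u)+u,&t\le50x,\\ (w_0L-44u)+(\eta+31u),&50x<t\le L,\\ u+1/4,&t>L.\end{cases}$$

Since $w_0L+\eta=1-5u$, each bound is at most $1-2u$. ∎

## 4. Realizing a switch by Gaussian statistics

Let $\phi$ be the standard normal density and $h=\phi/\bar\Phi$ the normal hazard. It is continuous and strictly increasing, and $h(y)-y\to0$ as $y\to\infty$. Consequently

$$\frac{\bar\Phi(y')}{\bar\Phi(y)}=\exp\Big(-\int_y^{y'}h\Big),\qquad h(y)=y+O(1)\text{ on }[-1,\infty),\tag{7}$$

and $c_0:=\inf_{y\ge0}\{h(y)-h(y-1)\}>0$.

Fix $s\in(0,1)$ and a switch with stages $j=1,\dots,j_*$, profiles $f_j$ and height $H$. Let $z$ be large, and put

$$D=sz,\qquad y_j=D+j\sqrt z,\qquad N=\Big\lceil\frac1{B\bar\Phi(D)}\Big\rceil.$$

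Let $Z\sim N(0,I_d)$. Let $W_{\beta,i}$, for $\beta\in[B]$ and $i\le N$, be independent standard normals, independent of $Z$.

For each triple $(w,\beta,b)$ of stage $j$ and each $i\le N$, introduce the statistic

$$T=y_j+\sigma\,(W_{\beta,i}-D)+\frac{b(Z)}D,\qquad \sigma=\Big(1-\frac{|\nabla b|^2}{D^2}\Big)^{1/2},\tag{8}$$

and give it *mass* $w\,p(y_j)/q$. In Section 5, masses determine what fraction of the $m$ test statistics are copies of $T$. Define

$$G(y)=\frac q{p(y)}\times\big(\text{total mass of the statistics (8) that exceed }y\big).$$

Call $[D,\ D+(j_*+1)\sqrt z]$ the *window* of the switch.

**Lemma 4.** *For large $z$, the statistics (8) are jointly Gaussian with unit variances and positive means. Their total mass tends to $0$ as $z\to\infty$. For each fixed $v$, conditionally on $Z=v$:*

1. *$\sup_{y\ge0}G(y)$ converges in distribution to $H(v)$;*
2. *the supremum of $G(y)$ over $y\ge0$ outside the window tends to $0$ in probability.*

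*Proof.* The variances equal $1$ by the choice of $\sigma$. The means are at least $j\sqrt z+b(0)/D$. The total mass is $O(N\bar\Phi(D+\sqrt z))$, which tends to $0$ by (7).

Now condition on $Z=v$. The process

$$U_\beta(y)=\frac{\#\{i:W_{\beta,i}\ge y\}}{N\bar\Phi(y)}$$

is a martingale in $y$, with mean $1$ and variance at most $1/(N\bar\Phi(y))$.

*Lower tails.* These matter only if $\kappa=2$. For large $z$, the inequality $T\le-y\le0$ implies $W_{\beta,i}\le-y$. Doob's inequality for the sample $(-W_{\beta,i})_i$ therefore shows that the lower tails contribute $O_P(N\bar\Phi(y_j))=o_P(1)$ to $G$, uniformly in $y$. We may ignore them.

The upper tails of stage $j$ contribute

$$G_j(y)=\sum_{(w,\beta,b)}w\,\theta(y)\,U_\beta(\psi(y)),$$

where, for each triple,

$$\psi(y)=D+\frac{y-y_j-b(v)/D}\sigma,\qquad \theta(y)=N\bar\Phi(y_j)\frac{\bar\Phi(\psi(y))}{\bar\Phi(y)}.$$

Fix $\tau>0$ and put $y_j^-=y_j-\tau/D$.

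*The range $y\ge y_j^-$.* By (7), $N\bar\Phi(D+t/D)\to e^{-t}/B$. So the points $D(W_{\beta,i}-D)$ converge in distribution to $\Pi_\beta$ on every half-line $[t,\infty)$, jointly in $\beta$.

In the coordinate $t=D(y-y_j)$, the statistic (8) lies at $\sigma D(W_{\beta,i}-D)+b(v)$, and $\sigma\to1$. Since $y_j/D\to1$, we also have $\bar\Phi(y_j)/\bar\Phi(y_j+t/D)\to e^t$, locally uniformly in $t$.

The quantity $\sup_{t\ge-\tau}f_j(t,v)$ is the maximum, over sets of atoms in $[-\tau,\infty)$, of the total weight of the set times the exponential of its leftmost location. This is a continuous function of the point configuration unless an atom lies at $-\tau$, which has probability zero. Therefore, jointly in $j$,

$$\sup_{y\ge y_j^-}G_j(y)\ \Longrightarrow\ \sup_{t\ge-\tau}f_j(t,v).\tag{9}$$

Moreover, $G_j$ vanishes on $[y_j+1,\infty)$ with probability tending to $1$.

*The range $0\le y\le y_j^-$.* Here $\psi(y)\le y-1$ for large $z$. Since $1/\sigma=1+O(z^{-2})$ and $h(y)=O(z)$,

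$$(\log\theta)'(y)=h(y)-\frac{h(\psi(y))}\sigma\ge h(y)-h(y-1)-O(1/z)\ge\frac{c_0}2 .$$

Let $\zeta$ be the maximum, over the triples of the stage, of $\sup_{y\le y_j^-}|U_\beta(\psi(y))-1|$. Since $N\bar\Phi(\psi(y_j^-))\to e^{\tau+b(v)}/B$, Doob's inequality gives $\limsup_z\mathbb E\zeta^2=O(e^{-\tau})$. On the event $\zeta<1$,

$$G_j(y)\le\frac{1+\zeta}{1-\zeta}\,e^{-c_0(y_j^--y)/2}\,G_j(y_j^-)\qquad(0\le y\le y_j^-).\tag{10}$$

*Conclusion.* Let $z\to\infty$ and then $\tau\to\infty$ in (9) and (10). We obtain $\sup_{y\ge0}G_j(y)\Rightarrow\sup_tf_j(t,v)$, jointly in $j$. These limits are finite almost surely, by Doob's inequality.

We also obtain that $G_j$ tends to $0$ in probability, uniformly outside $[y_j-\sqrt z/2,\ y_j+1]$. These finitely many intervals are disjoint and lie in the window. Both assertions follow. ∎

## 5. Steering the BH cutoff

Let $\mathcal A$ be a finite list of vectors $a\in\mathbb R^d$, with $d\le n^2$, $\|a\|_1\le n^2$ and $\langle a,a'\rangle\ge0$ for all $a,a'\in\mathcal A$. Put

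$$M_s(v)=\frac1{|\mathcal A|}\sum_{a\in\mathcal A}\exp\Big(s\langle a,v\rangle-\frac{s^2|a|^2}2\Big).$$

Given $0<s_1<\dots<s_K<1$, define $M^*(v)=\max_{k\le K}M_{s_k}(v)$ and

$$\Omega=\Big\{v\in[-n,n]^d:\ M_s(v)\le n^2\text{ and }M_s(-v)\le n^2\text{ for all }s\in[0,1]\Big\}.$$

**Proposition 5.** *Let $u=u(68K,n)$ be as in Lemma 3, and suppose that $\pi q\,n^2\le u/2$. For each $\kappa\in\{1,2\}$ and $\delta>0$, there is a Gaussian model satisfying $(\ast)$ and $m_0/m\le\pi$ in which*

$$\mathrm{FDR}\ge\frac{\pi q}8\,\mathbb E\big[M^*(Z)\mathbf 1\{Z\in\Omega\}\big],\qquad Z\sim N(0,I_d).$$

*Proof.* We may assume that the expectation is positive.

**The model.** The sets $A_k=\{v\in\Omega:M_{s_k}(v)=M^*(v)\}$ cover $\Omega$. For each $k$, take the switch for $A_k$ from Lemma 3, with $x=68K$. Realize it as in Section 4 with $s=s_k$. Use the same $Z$ for all $k$, and independent variables $W$ for different $k$.

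Write $G^{(k)}$ for the resulting function $G$ and $\mathcal W_k$ for its window. For large $z$, the windows are disjoint subsets of $[0,z]$.

Put $\gamma=1-(1-\pi)q\in[1/2,1]$. The model has three groups of statistics.

- *Switch statistics.* These are the non-nulls (8) for all $k$, with their masses multiplied by $\gamma$. Their total mass $\omega$ tends to $0$.
- *True nulls.* They have total mass $\pi(1-\omega)$, divided equally among the types $a\in\mathcal A$. A null of type $a$ is
$$T_i=\frac{\langle a,Z\rangle}z+\Big(1-\frac{|a|^2}{z^2}\Big)^{1/2}X_i.$$
- *Fillers.* These are non-nulls $T_i=z^{-2}+X_i$, with total mass $(1-\pi)(1-\omega)$.

The $X_i$ are independent standard normals, independent of $Z$ and $W$.

For a given $m$, each switch statistic and each null type is used $\lfloor m\cdot\text{mass}\rfloor$ times. Switch statistics are copied exactly, while each null gets its own $X_i$. The remaining coordinates are fillers. Then $m_0/m\le\pi$.

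Correlations between a true null and any other coordinate are $O(z^{-2})$, as are all negative correlations. Correlations between true nulls equal $\langle a,a'\rangle/z^2\ge0$. So, for large $z$, all of $(\ast)$ holds except positive definiteness.

**The limit $m\to\infty$.** Fix $z$, and condition on $Z=v$ and on $W$. By the Glivenko–Cantelli theorem, $\rho$ and $\rho_0$ converge almost surely, uniformly on $[0,z]$. Call the limits $\bar\rho$ and $\bar\rho_0$.

For $s\in[0,1]$, a null of type $a$ is at least $sz$ with conditional probability

$$\bar\Phi\Big(sz+\frac{s|a|^2/2-\langle a,v\rangle}z+O(z^{-3})\Big).$$

By (7), the ratio of this probability to $\bar\Phi(sz)$ tends to $\exp(s\langle a,v\rangle-s^2|a|^2/2)$, uniformly in $s$. For the lower tail, replace $v$ by $-v$. For the fillers, the corresponding ratios tend to $1$.

Set $\bar M_s(v)=M_s(v)$ if $\kappa=1$, and $\bar M_s(v)=\frac12(M_s(v)+M_s(-v))$ if $\kappa=2$. Then, as $z\to\infty$,

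$$\bar\rho_0(y)=\pi q\,\bar M_{y/z}(v)+o(1),\qquad \bar\rho(y)=\bar\rho_0(y)+1-\gamma+\gamma\sum_kG^{(k)}(y)+o(1).\tag{11}$$

For fixed $v$, the errors are deterministic and uniform in $y\in[0,z]$.

**Where BH stops.** Fix $v\in\Omega$, and call $k$ *good* if $\operatorname{dist}(v,A_k)<r=1/(4n^2)$. The functions $\log M_{s_k}$ and $\log M^*$ are $n^2$-Lipschitz in the supremum norm. Hence

$$M_{s_k}(v)\ge e^{-1/2}M^*(v)\qquad\text{for every good }k.\tag{12}$$

Let $\mathcal E$ be the event that both of the following hold:

- $\sum_kG^{(k)}(y)>1+u$ for some $y\in[0,z]$;
- $\sum_kG^{(k)}(y)<1-3u/2$ for every $y\in[0,z]$ outside the windows of the good indices.

Apply Lemmas 3 and 4 to one index $k$ with $v\in A_k$, and to all indices that are not good. The portmanteau theorem and a union bound give

$$\liminf_{z\to\infty}\mathbb P(\mathcal E\mid Z=v)\ge1-\frac{34K}{x}=\frac12.$$

Since $v\in\Omega$, we have $0\le\bar\rho_0\le u/2+o(1)$. On $\mathcal E$, (11) therefore shows that $\bar\rho\ge1+u/2-o(1)$ somewhere in $[0,z]$. It also shows that $\bar\rho\le1-u/4+o(1)$ on the part of $[0,z]$ outside the good windows.

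Take $z$ large and then $m$ large. On $\mathcal E$, the cutoff $y^*$ of Lemma 2 then exists and lies in a good window $\mathcal W_k$. In that window $y^*/z=s_k+o(1)$. By (11), (12) and $\bar M_s\ge M_s/2$,

$$\liminf_{z\to\infty}\ \liminf_{m\to\infty}\ \mathbb E[\mathrm{FDP}\mid Z=v]\ge\frac{e^{-1/2}}4\,\pi q\,M^*(v).$$

Integrate over $v\in\Omega$, using Fatou's lemma twice. Since $e^{-1/2}/4>1/8$, some finite $z$ and $m$ give the asserted bound with strict inequality, and $z$ may be taken arbitrarily large.

**Positive definiteness.** Replace $T$ by $\mu+\sqrt{1-\lambda}\,(T-\mu)+\sqrt\lambda\,X'$, where $X'\sim N(0,I_m)$ is independent of $T$. The FDP is locally constant unless some $P_i$ equals some $qk/m$, and that event has probability zero. So the FDR is continuous as $\lambda\downarrow0$, and a small $\lambda>0$ completes the proof. ∎

## 6. The null loadings

The function $M_s$ is the density, with respect to $N(0,I_d)$, of the law $Q_s$ of $sa+X$. Here $a$ is uniform on $\mathcal A$ and $X\sim N(0,I_d)$ is independent of $a$. Thus, for disjoint sets $E_1,\dots,E_K$,

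$$\mathbb E\big[M^*(Z)\mathbf 1\{Z\in\Omega\}\big]\ge\sum_{k=1}^KQ_{s_k}(E_k\cap\Omega).\tag{13}$$

We therefore need $K$ signal strengths that can be told apart, while the dimension and the likelihood ratios stay below $e^{O(K)}$. We distinguish them by signed cycle counts, a tool that goes back to Aizenman, Lebowitz and Ruelle [1]; see also [2].

Put

$$\ell_k=\lceil e^{600}\rceil^k,\qquad s_k=e^{-1/\ell_k},\qquad n=\ell_K^4,\qquad d=1+\binom n2 .$$

Let $\mathcal A$ list the vectors

$$a(\chi)=\Big(\frac1{\sqrt2},\ \Big(\frac{\chi_i\chi_j}{\sqrt n}\Big)_{i<j}\Big),\qquad\chi\in\{-1,1\}^n.$$

Then $d\le n^2$, $\|a\|_1\le n^2$, $|a|^2=n/2$, and

$$\langle a(\chi),a(\chi')\rangle=\frac{\langle\chi,\chi'\rangle^2}{2n}\ge0.$$

**Lemma 6.** *For all sufficiently large $K$, these choices give $\mathbb E[M^*(Z)\mathbf 1\{Z\in\Omega\}]\ge K/2$.*

*Proof.* Fix $k\le K$, and let $v$ have law $Q_{s_k}$. All $o(1)$ terms are as $K\to\infty$, uniformly in $k$.

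**Step 1: $Q_{s_k}(\Omega)=1-o(1)$.** The coordinates of $s_ka$ have modulus at most $1$. So $\mathbb P(\|v\|_\infty>n)\le2d\,\bar\Phi(n-1)=o(1)$.

Let $\chi,\chi'$ be independent and uniform, and let $g\sim N(0,1)$. For $0\le\lambda<1$,

$$\mathbb E\exp\Big(\frac{\lambda\langle\chi,\chi'\rangle^2}{2n}\Big)=\mathbb E\cosh^n\big(g\sqrt{\lambda/n}\big)\le\mathbb Ee^{\lambda g^2/2}=(1-\lambda)^{-1/2}.$$

Hence, for $s\in[0,1]$,

$$\mathbb EM_s(\pm v)=\mathbb E\,e^{\pm ss_k\langle a(\chi),a(\chi')\rangle}\le(1-s_k)^{-1/2}\le\sqrt{2\ell_K}.$$

The function $s\mapsto\log M_s(v)+ns^2/4$ is convex. Interpolating between consecutive multiples of $1/n$ gives $\sup_{0\le s\le1}M_s(v)\le2\sum_{i=0}^nM_{i/n}(v)$, and likewise for $-v$. By Markov's inequality, the probability that either supremum exceeds $n^2$ is at most $4(n+1)\sqrt{2\ell_K}/n^2=o(1)$.

**Step 2: cycle counts.** All coordinates of $v$ except the first are indexed by the edges of the complete graph on $n$ vertices. For $3\le\ell\le\ell_K$, let

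$$C_\ell(v)=n^{-\ell/2}\sum_{\mathfrak c}\ \prod_{ij\in\mathfrak c}v_{ij}.$$

The sum runs over the $n(n-1)\cdots(n-\ell+1)/(2\ell)$ simple cycles $\mathfrak c$ of length $\ell$.

Write $v=s_ka(\chi)+X$ and $g_{ij}=\chi_i\chi_jX_{ij}$. The $g_{ij}$ are independent standard normals. Every vertex of a cycle has degree two, so

$$\prod_{ij\in\mathfrak c}v_{ij}=\prod_{ij\in\mathfrak c}\Big(g_{ij}+\frac{s_k}{\sqrt n}\Big)=\sum_{S\subset\mathfrak c}g_S\Big(\frac{s_k}{\sqrt n}\Big)^{\ell-|S|},\qquad g_S=\prod_{ij\in S}g_{ij}.$$

The variables $g_S$ are orthonormal. We split $C_\ell$ into three parts.

The terms with $S=\emptyset$ sum to $s_k^\ell/(2\ell)$, up to an error of at most $\ell/n$.

The terms with $S=\mathfrak c$ sum to a centered variable $C_\ell^0$ of variance at most $1/(2\ell)$. These variables are orthogonal for different $\ell$.

Every other $S$ is a union of $\nu\ge1$ vertex-disjoint paths, with $t<\ell$ edges and $t+\nu$ vertices in total. There are at most $n^{t+\nu}\ell^{\nu-1}$ such sets: list the vertices, and choose where to break the list.

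Each such set lies in at most $(2\ell)^{\nu-1}n^{\ell-t-\nu}$ cycles of length $\ell$. Indeed, traverse the cycle starting along one fixed path, choose the positions and orientations of the other paths, and then choose the remaining vertices. So the coefficient of $g_S$ in $C_\ell$ is at most $(2\ell)^{\nu-1}n^{-t/2-\nu}$. The second moment of this third part is therefore at most

$$\sum_{t<\ell}\ \sum_{\nu\ge1}\frac{(4\ell^3)^{\nu-1}}{n^\nu}\le\frac{2\ell}n.$$

Since $n=\ell_K^4$, we conclude that

$$C_\ell=\frac{s_k^\ell}{2\ell}+C_\ell^0+\mathrm{err}_\ell,\qquad \mathbb E\sum_{\ell=3}^{\ell_K}|\mathrm{err}_\ell|=o(1).\tag{14}$$

**Step 3: identifying $k$.** Let $\Theta=\frac12\log\ell_1\ge300$. For $1\le j<K$, put

$$Y_j=\sum_{\ell_j<\ell\le\ell_{j+1}}C_\ell,\qquad \zeta_j=\sum_{\ell_j<\ell\le\ell_{j+1}}C^0_\ell,\qquad \alpha_j=\sum_{\ell_j<\ell\le\ell_{j+1}}\frac{s_k^\ell}{2\ell}.$$

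The $\zeta_j$ are orthogonal, with $\mathbb E\zeta_j^2\le\Theta$. From $s_k^\ell\ge1-\ell/\ell_k$ and $\sum_{\ell>\ell_k}s_k^\ell\le\ell_k$ we get

$$\alpha_j\ge\Theta-1\quad(j<k),\qquad \alpha_j\le1\quad(j\ge k).\tag{15}$$

Let $E_k$ be the set of $v$ for which $k$ is the unique maximizer of

$$l\longmapsto\sum_{j<l}\Big(Y_j(v)-\frac\Theta2\Big),\qquad1\le l\le K.$$

The functions $Y_j$ do not depend on $k$, so the sets $E_1,\dots,E_K$ are disjoint. By (14) and (15), $v\in E_k$ whenever both of the following hold:

- $\sum_\ell|\mathrm{err}_\ell|\le1$;
- all running averages of each of the two sequences $(\zeta_{k-1},\zeta_{k-2},\dots,\zeta_1)$ and $(\zeta_k,\zeta_{k+1},\dots,\zeta_{K-1})$ have modulus less than $\Theta/2-2$.

Let $\bar\zeta_i$ be the average of the first $i$ terms of either sequence. Orthogonality gives $\mathbb E\bar\zeta_i^2\le\Theta/i$ and $\mathbb E(\bar\zeta_{i+1}-\bar\zeta_i)^2\le2\Theta/(i+1)^2$. By the Cauchy–Schwarz inequality,

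$$\mathbb E\max_i\bar\zeta_i^2\le\mathbb E\bar\zeta_1^2+\sum_i\mathbb E\big|\bar\zeta_{i+1}^2-\bar\zeta_i^2\big|\le\Theta+\sum_{i\ge1}\frac{2\sqrt2\,\Theta}{(i+1)\sqrt i}\le7\Theta.$$

Markov's inequality now gives

$$Q_{s_k}(E_k)\ge1-\frac{14\Theta}{(\Theta/2-2)^2}-o(1)\ge\frac45-o(1).$$

Together with Step 1 and (13), this proves the lemma. ∎

## 7. Proof of Theorem 1

Only the lower bound remains. Take the loadings of Section 6, for which $n=\ell_1^{4K}$. By Lemma 3,

$$\frac{u(68K,n)}{2n^2}\ \ge\ \tfrac12\,10^{-9}e^{-6868K}\ell_1^{-48K}\ \ge\ e^{-C_0K}$$

for an absolute constant $C_0$ and all $K\ge1$. Choose

$$K=\Big\lfloor\frac1{C_0}\log\frac1{\pi q}\Big\rfloor.$$

If $\pi q$ is below a suitable absolute constant, then $K$ is large enough for Lemma 6, and the hypothesis of Proposition 5 holds. We obtain a model satisfying $(\ast)$ and $m_0/m\le\pi$, with

$$\mathrm{FDR}\ \ge\ \frac{\pi qK}{16}\ \ge\ \frac{\pi q}{32C_0}\log\frac1{\pi q}.$$

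Otherwise $\log(1/(\pi q))$ is bounded by an absolute constant. In that case take independent statistics with nonnegative means and $\pi/2\le m_0/m\le\pi$. They satisfy $(\ast)$ and have $\mathrm{FDR}=qm_0/m\ge\pi q/2$. Decreasing $c$ if necessary completes the proof. ∎

**Scope.** Theorem 1 determines the order of the worst case but not its leading constant. Our constant $c$ is very small and our models are extremely large, so at conventional levels Lei's explicit lower bounds on $\Gamma_\kappa(q)$ are numerically stronger. The number of common factors in our models grows as $q\downarrow0$, as it must by [9, Theorem 4.1]. The construction relies on non-null statistics, so it does not decide whether the two-sided Gaussian Simes inequality holds under the global null.
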